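\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\RRpos}{\RR_{>0}}
\newcommand{\RRnn}{\RR_{\ge0}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mad}{mad}
\numberwithin{equation}{section}

\title{Random independent sets and excluded triangle blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every $K_{t,t,t}$-free graph with positive vertex weights has a random independent set that contains each vertex of weighted degree $d$ with probability at least $(\log d-O(t\log t))/d$.
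This extends the local Shearer bound of Martinsson and Steiner, and its generalization by Davies to bounded maximum average degree in neighborhoods, to graphs that exclude any fixed $3$-colorable subgraph.
The leading constant $1$ persists for $t=o(\log d/\log\log d)$, a range that is new even for the independence number, and it fails when $t$ is a large multiple of $\log d$.
The result is local in its hypothesis as well as its conclusion: the sparsity parameters may vary from vertex to vertex.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $G=(V,E)$ be a finite simple graph.
We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of a vertex $v$, $d(v)$ for its degree, and $\cI(G)$ for the family of independent sets.
The marginal $\mu(v)$ of a distribution $\mu$ on $\cI(G)$ is the probability that a sample from $\mu$ contains $v$.
A graph is $F$-free if it has no subgraph, induced or not, isomorphic to $F$.
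Logarithms are natural.

Shearer~\cite{She83} proved that an $n$-vertex triangle-free graph of average degree $d$ has an independent set of size $(1-o(1))n\log d/d$.
The constant $1$ is still the best known, and random regular graphs show that it cannot exceed $2$~\cite{Bol81}.
Kelly and Postle~\cite{KP24} proposed to strengthen bounds of this kind to \emph{local demands}, where one asks for a single distribution whose marginal at each vertex is large in terms of the degree of that vertex.
Martinsson and Steiner~\cite{MS25} achieved this with Shearer's constant for triangle-free graphs, and Davies~\cite{Dav26} did so for graphs whose neighborhoods have bounded maximum average degree.

For larger classes, existing results give up either the constant or the locality.
Building on OpenAI's proof of the Ajtai--Erd\H os--Koml\'os--Szemer\'edi conjecture~\cite{OAI26}, Davies, Dhawan, Methuku, Nguyen and Seo~\cite{DDMNS26} obtained local demands for $K_r$-free graphs with a leading constant of order $1/r$.
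Dhawan, Janzer and Methuku~\cite{DJM25} extended Shearer's average degree bound, with constant $1$, to $K_{t,t,t}$-free graphs.
Deng, Tang and Yang~\cite{DTY26} showed that such graphs of maximum degree $\Delta$ have chromatic number at most $(1+o(1))\Delta/\log\Delta$.
Here we obtain local demands with constant $1$ for $K_{t,t,t}$-free graphs, with nearly optimal dependence on $t$.

\subsection{Fractional coloring with local demands}

Given $w\in\RRpos^V$, put $w(S)=\sum_{v\in S}w(v)$ and let $d_w(v)=w(N(v))/w(v)$ be the weighted degree of $v$.
Constant weights give the usual degree.

\begin{theorem}\label{thm:asymptotic}
Fix a $3$-colorable graph $F$.
Every $F$-free graph $G=(V,E)$ with weights $w\in\RRpos^V$ admits a distribution $\mu$ on $\cI(G)$ whose marginals satisfy
\[
 \mu(v)\ge(1-o(1))\frac{\log d_w(v)}{d_w(v)}
 \qquad\text{as }d_w(v)\to\infty,
\]
where the error term depends only on $F$ and $d_w(v)$.
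\end{theorem}

If all neighborhoods have maximum average degree at most $a$, then $G$ is $K_{1,t,t}$-free for $t>a$.
Thus Theorem~\ref{thm:asymptotic} contains~\cite[Thm.~1]{Dav26}.
It also allows dense neighborhoods, as in the $K_{2,2,2}$-free graph $K_{1,n,n}$.
In fact it applies to every hereditary class whose $n$-vertex members have $o(n^3)$ triangles, because such a class excludes some $K_{t,t,t}$.

The precise version makes no assumption on the graph.
Let $a(v)=\mad(G[N(v)])$ be the largest average degree of a subgraph of $G[N(v)]$, with $a(v)=0$ for isolated $v$.
Let $t(v)$ be the least integer $t\ge2$ such that no copy of $K_{t,t,t}$ contains $v$.
For $M>0$ and $d\ge0$ define
\[
 g_M(d)=\int_0^1\frac{\mathrm d\xi}{M+\xi d},
 \qquad\text{so that}\qquad
 g_M(d)=\frac{\log(1+d/M)}{d}\quad(d>0).
\]
This function decreases in $M$, and it is decreasing and convex in $d$.

\begin{theorem}\label{thm:main}
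There is an absolute constant $C$ such that every graph $G=(V,E)$ with weights $w\in\RRpos^V$ admits a distribution $\mu$ on $\cI(G)$ satisfying, for all $v\in V$,
\[
 \mu(v)\ge g_{M(v)}(d_w(v)),
 \qquad\text{where}\qquad
 M(v)=\min\bigl\{C(a(v)+1),\ t(v)^{Ct(v)}\bigr\}.
\]
In particular, if $t\ge2$ and $G$ is $K_{t,t,t}$-free, then every nonisolated vertex has
\begin{equation}\label{eq:main}
 \mu(v)\ge\frac{\log d_w(v)-Ct\log t}{d_w(v)}.
\end{equation}
\end{theorem}

The leading constant in~\eqref{eq:main} is $1$ at weighted degree $d$ whenever $t=o(\log d/\log\log d)$.
For comparison, the independence number bound of~\cite{DJM25} has this constant for $t=o(\sqrt{\log d/\log\log d})$.
The analysis in~\cite{DTY26} uses the same function $g_M$, but with $M=(\log\Delta)^{12t^2}$, which depends on the maximum degree.
The range $t=o(\log\Delta/\log\log\Delta)$ was reached by Davies and Tan~\cite{DT26} for coloring the smaller class of $K_{1,t,t}$-free graphs of maximum degree $\Delta$.

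The first term in $M(v)$ gives the numerator $\log(d/(a+1))-O(1)$ that follows from~\cite[Thm.~2]{Dav26}, but now with $a$ depending on the vertex.
We do not optimize $C$, so under a uniform bound on $a(v)$ the explicit demand function of that theorem has the better additive constant.

Dense random graphs show that the dependence on $t$ is optimal up to the logarithm.

\begin{proposition}\label{prop:lower}
There is a constant $\gamma>0$ such that, for all large $t$, some $K_{t,t}$-free graph on $n=\lfloor e^{\gamma t}\rfloor$ vertices has minimum degree at least $n/2$ and independence number at most $\frac12\log n$.
Hence $Ct\log t$ cannot be replaced by $o(t)$ in~\eqref{eq:main}, and the leading constant $1$ fails for some $t=O(\log d)$.
\end{proposition}

We have not been able to decide whether~\eqref{eq:main} holds with $O(t)$ in place of $Ct\log t$, and leave this open.

Both terms in $M(v)$ come from one sparsity condition.
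For $\nu\in\RRnn^V$ and $S,S'\subseteq V$, define the sums over ordered pairs and triples
\[
 e_\nu(S,S')=\sum_{\substack{(u,v)\in S\times S'\\ uv\in E}}\nu_u\nu_v,
 \qquad e_\nu(S)=e_\nu(S,S),\qquad
 T_\nu(S)=\sum_{x\in S}\nu_x\,e_\nu(N(x)\cap S).
\]
We call $m:V\to[1,\infty)$ a \emph{triangle scale} for $G$ if, for all $s\ge1$ and all $\nu\in\RRnn^V$ with $\nu(V)\le1$,
\begin{equation}\label{eq:scale}
 \nu_v\le\frac{e^{-s}}{m(v)}\ \text{ for all }v\in V
 \qquad\Longrightarrow\qquad
 T_\nu(V)\le s^{-1000}.
\end{equation}
Informally, sets much larger than $m$ have polylogarithmically small triangle density.
A triangle scale restricts to a triangle scale on each induced subgraph.

\begin{theorem}\label{thm:scale}
There is an absolute constant $C'$ such that, if $m$ is a triangle scale for $G=(V,E)$ and $w\in\RRpos^V$, then some distribution $\mu$ on $\cI(G)$ satisfies $\mu(v)\ge g_{C'm(v)}(d_w(v))$ for all $v\in V$.
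\end{theorem}

\subsection{Applications}

Let $G$ be $K_{t,t,t}$-free with $n$ vertices, average degree $d>0$ and spectral radius $\varrho$, and put $M=t^{Ct}$.
Then
\[
 \alpha(G)\ge\sum_{v\in V}g_M(d(v))\ge n\,\frac{\log d-Ct\log t}{d}
 \qquad\text{and}\qquad
 \chi_f(G)\le\frac{\varrho}{\log(1+\varrho/M)}.
\]
The bounds on the independence number follow from Theorem~\ref{thm:main} with constant weights and from convexity.
For the fractional chromatic number, follow~\cite{MS25} and let $w$ be a Perron vector on each component, so that $d_w(v)\le\varrho$ for all $v$.

\subsection{Organization}

Section~\ref{sec:demands} proves Theorem~\ref{thm:scale}.
Section~\ref{sec:scales} constructs a triangle scale from $a(v)$ and $t(v)$ and deduces Theorems~\ref{thm:asymptotic} and~\ref{thm:main}.
Appendix~\ref{app:details} contains the proofs of a one-variable lemma and of Proposition~\ref{prop:lower}.

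\section{Local demands}\label{sec:demands}

\subsection{Proof overview}

By duality, it is enough to find one heavy independent set for each objective weighting $c$.
We bound its weight from below by a potential consisting of concave vertex terms minus a quadratic edge term.
Potentials of this form are used in~\cite{DDMNS26,DTY26}, and descend from~\cite{Dav26,OAI26}.
At a maximizer, we select a pivot $x$, delete $N[x]$, and apply induction.
The cost that must be controlled is the weight of the edges inside $N(x)$.

A leading constant of $1$ leaves little room for this cost, since the relative slack at a vertex must tend to zero as its weighted degree grows.
The difficult case is a vertex of moderate weighted degree whose neighborhood is a dense bipartite graph on vertices of far larger weighted degree.
Excluding $K_{t,t,t}$ does not rule this out, and the slack does not pay for it.

Our main idea is to pay for these triangles with the $4$-cycles that accompany them.
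If the pivot $u$ lies in such a bipartite graph, then the vertices on the same side as $u$ lose many neighbors, and we gain by increasing their weights.
The triangle scale ensures that few triangles are charged to each edge.
Maximality ensures that few edges join the vertices whose weights increase.
The idea of controlling the distribution of edges through the maximality of a potential is due to OpenAI~\cite{OAI26}; see also~\cite{DDMNS26}.
Lemma~\ref{lem:edges} below is an estimate of that kind.

\subsection{General proof structure}

Set
\[
 k(p)=(1+p^3)^{1/3}\quad(p\ge0),
 \qquad
 \cE(\phi)=\int_0^\phi\log(1+\xi)\,\mathrm d\xi\quad(\phi\ge-1).
\]
Then $0\le\cE\le1$ on $[-1,0]$.
On $[0,\infty)$ the function $\cE$ increases, and $\cE(\phi)\le\min\{\phi^2/2,\ \phi\log(1+\phi)\}$.
For $k=k(p)$ we have $k^3-p^3=1$, and so
\begin{equation}\label{eq:k}
 \frac1{3k^2}\le k-p\le\frac1{k^2},
 \qquad 1\le k^2\le1+p^2.
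\end{equation}
The next lemma, proved in Appendix~\ref{app:details}, supplies the vertex terms.

\begin{lemma}\label{lem:U}
For each $\kappa>0$ there is a continuous, nondecreasing, concave function $U$ on $[0,\infty)$, differentiable on $(0,\infty)$ and constant on $[\kappa,\infty)$, with $U(0)=0$ and $U'(0+)=\infty$, such that
\begin{equation}\label{eq:U-demand}
 \max_{z\ge0}\bigl(U(z)-dz^2\bigr)\ge g_{e^4/\kappa}(d)\qquad(d\ge0).
\end{equation}
Moreover, if $0<z\le\kappa$, $p=U'(z)/2$ and $k=k(p)$, then
\begin{gather}
 U(z)-zU'(z)=z/k\le\kappa e^{-p^2},\label{eq:U-delete}\\
 U(z)+\phi zU'(z)-U((1+\phi)z)\le4(z/k)\,\cE(\phi)\qquad(\phi\ge-1).\label{eq:U-change}
\end{gather}
\end{lemma}

Fix a sufficiently large power of two $h_0$.
Implicit constants in this section are absolute and do not depend on $h_0$.
Given $q\in\RRpos^V$, we write
\[
 \langle f,f'\rangle=\sum_{v\in V}q_vf(v)f'(v),
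 \qquad
 (Af)(v)=\sum_{u\in N(v)}q_uf(u),
\]
so that $A$ is self-adjoint and $\langle\one_S,A\one_{S'}\rangle=e_q(S,S')$.

We isolate the properties of a maximizer that we need.
Let $m$ be a triangle scale for $G$.
A \emph{stable weighting} consists of numbers $q_v>0$, $y_v>0$ and $h_v\ge h_0$ for $v\in V$ such that
\begin{align}
 q(N(v))&\le h_vy_v&&(v\in V),\label{eq:S1}\\
 q_v&\le y_ve^{-\sqrt{h_v}}/m(v)&&(v\in V),\label{eq:S2}\\
 0&\le4\langle y,\cE(\phi)\rangle+\langle\phi,A\phi\rangle&&(\phi:V\to[-1,\infty)).\label{eq:S3}
\end{align}
The gain available from increasing weights after selecting $x$ is
\begin{equation}\label{eq:Gamma}
 \Gamma_x=\max_{\zeta}\bigl\{2\langle\zeta,A\one_{N(x)}\rangle-\langle\zeta,A\zeta\rangle-2\langle y,\zeta^2\rangle\bigr\},
\end{equation}
where $\zeta$ ranges over the nonnegative functions that vanish on $N[x]$.
The last term ensures that the maximum is attained, and $\zeta=0$ shows that $\Gamma_x\ge0$.
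Multiplying both $q$ and $y$ by $\lambda>0$ preserves stability and multiplies each $\Gamma_x$ by $\lambda^2$.
We call this \emph{rescaling by $\lambda$}.

\begin{proposition}\label{prop:triangles}
Every stable weighting satisfies
\begin{equation}\label{eq:triangles}
 \sum_{x\in V}q_xy_x\,e_q(N(x))
 \le\sum_{x\in V}\frac{q_xy_x^3}{h_x}
 +\sum_{uv\in E}q_uq_v(y_u-y_v)^2
 +\sum_{x\in V}q_xy_x\Gamma_x .
\end{equation}
\end{proposition}

We first show how this inequality drives the induction.

\begin{proof}[Proof of Theorem~\ref{thm:scale}]
Choose $\kappa_0>0$ such that $\kappa_0k^2e^{1-k^2}\le e^{-\sqrt{h_0}\,k}$ for all $k\ge1$.
Let $U_v$ be given by Lemma~\ref{lem:U} with $\kappa_v=\kappa_0/m(v)$.
Fix $c\in\RRpos^V$, and for $q\in\RRnn^V$ define
\[
 \Psi_G(q)=\sum_{v\in V}c_vU_v\bigl(q_v/\sqrt{c_v}\bigr)-e_q(V).
\]
We prove by induction on $|V|$ that
\begin{equation}\label{eq:induction}
 \max_{I\in\cI(G)}c(I)\ge\max_{q\in\RRnn^V}\Psi_G(q).
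\end{equation}
Both sides vanish if $V=\emptyset$, so assume otherwise.

Write $z_v=q_v/\sqrt{c_v}$.
Increasing $z_v$ beyond $\kappa_v$ cannot increase $\Psi_G$, so there is a global maximizer $q$ with $z_v\le\kappa_v$ for all $v$.
It is positive because $U_v'(0+)=\infty$.
Put
\[
 p_v=U_v'(z_v)/2,\qquad k_v=k(p_v),\qquad y_v=\sqrt{c_v}/k_v,\qquad h_v=h_0k_v^2.
\]
The partial derivatives of $\Psi_G$ vanish at $q$, which says that
\begin{equation}\label{eq:stationary}
 q(N(v))=\sqrt{c_v}\,p_v=y_vk_vp_v .
\end{equation}
This implies~\eqref{eq:S1}.
By~\eqref{eq:U-delete} and~\eqref{eq:k} we have $q_v=y_vk_vz_v\le y_v\kappa_vk_v^2e^{1-k_v^2}$, which implies~\eqref{eq:S2}.
For $\phi:V\to[-1,\infty)$, expanding the edge term and using~\eqref{eq:stationary} gives
\begin{equation}\label{eq:expansion}
 \Psi_G(q)-\Psi_G((1+\phi)q)
 =\sum_{v\in V}c_v\bigl[U_v(z_v)+\phi_vz_vU_v'(z_v)-U_v((1+\phi_v)z_v)\bigr]+\langle\phi,A\phi\rangle .
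\end{equation}
Since $c_vz_v/k_v=q_vy_v$, the summand for $v$ is at most $4q_vy_v\cE(\phi_v)$ by~\eqref{eq:U-change}.
It equals $q_vy_v$ when $\phi_v=-1$, by~\eqref{eq:U-delete}.
The left side of~\eqref{eq:expansion} is nonnegative, so~\eqref{eq:S3} holds and the weighting is stable.

For a pivot $x$, let $\zeta$ attain~\eqref{eq:Gamma}, and put $\phi=\zeta-\one_{N[x]}$ and $q^x=(1+\phi)q$.
Then~\eqref{eq:expansion} and $4\cE(\zeta)\le2\zeta^2$ give
\[
 \Psi_G(q)-\Psi_G(q^x)\le\sum_{u\in N[x]}q_uy_u+2q_xq(N(x))+e_q(N(x))-\Gamma_x .
\]
By~\eqref{eq:k} and~\eqref{eq:stationary},
\[
 c_x-y_xq(N(x))=y_x^2k_x(k_x-p_x)\ge\frac{y_x^2}{3k_x}\ge\frac{2y_x^2}{h_x},
\]
while~\eqref{eq:S1} and~\eqref{eq:S2} give $q_xy_x+2q_xq(N(x))\le3h_xe^{-\sqrt{h_x}}y_x^2\le y_x^2/h_x$.
Therefore
\[
 c_x+\Psi_G(q^x)-\Psi_G(q)
 \ge\frac{y_x^2}{h_x}+\sum_{u\in N(x)}q_u(y_x-y_u)+\Gamma_x-e_q(N(x)).
\]
Multiply by $q_xy_x$ and sum over $x$.
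The second term on the right becomes $\sum_{uv\in E}q_uq_v(y_u-y_v)^2$, so the total is nonnegative by Proposition~\ref{prop:triangles}.
Hence $c_x+\Psi_G(q^x)\ge\Psi_G(q)$ for some $x$.
As $q^x$ vanishes on $N[x]$, induction gives an independent set in $G-N[x]$ of $c$-weight at least $\Psi_G(q^x)$.
Adding $x$ to it proves~\eqref{eq:induction}.

Now consider the prescribed weights $w$.
For any $q\in\RRnn^V$, summing
\[
 2q_uq_v\le q_u^2\,\frac{w(v)}{w(u)}+q_v^2\,\frac{w(u)}{w(v)}
\]
over the edges gives $e_q(V)\le\sum_vd_w(v)q_v^2$.
We may then optimize each coordinate separately, and~\eqref{eq:induction} and~\eqref{eq:U-demand} yield
\[
 \max_{I\in\cI(G)}c(I)\ge\sum_{v\in V}c_v\,g_{C'm(v)}(d_w(v)),\qquad C'=e^4/\kappa_0 .
\]
By continuity this holds for all $c\in\RRnn^V$.
The minimax theorem now supplies the distribution $\mu$.
\end{proof}

\subsection{Triangles under a stable weighting}

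Fix a stable weighting.
For $h\ge h_0$ and $Y>0$, let
\[
 W_{h,Y}=\{v\in V: h_v\ge h,\ y_v\le Y\}.
\]
The key lemma states that dense neighborhoods inside one of these sets produce large gains.
Its proof is given after we use it to sum over $h$ and $Y$.

\begin{lemma}\label{lem:gain}
Let $h\ge h_0$ and $W=W_{h,1}$.
Let $X\subseteq W$ be such that, for every $x\in X$, the set $S_x=N(x)\cap W$ satisfies $q(S_x)\le1$ and $e_q(S_x)>h^{-5}$.
Then
\[
 q(X)\le\frac1h\sum_{u:\ h^{-8}<y_u\le1}q_uy_u\Gamma_u .
\]
\end{lemma}

\subsubsection{The sum over scales}

\begin{proof}[Proof of Proposition~\ref{prop:triangles}]
An unordered triangle $xuv$ contributes at most $6q_xq_uq_v\max\{y_x,y_u,y_v\}$ to the left side of~\eqref{eq:triangles}.
Root each triangle at a vertex $x$ that minimizes $h_x$.
Call the triangle \emph{balanced} if $\max\{y_u,y_v\}\le8h_xy_x$.

Consider the unbalanced triangles with a given root $x$ and a given vertex $u$ at which $y$ is largest, so that $y_u>8h_xy_x$.
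The third vertex lies in $N(x)$.
By~\eqref{eq:S1}, these triangles contribute at most
\[
 6q_xq_uy_uh_xy_x\le\tfrac34q_xq_uy_u^2\le q_xq_u(y_u-y_x)^2 .
\]
Each edge plays the role of $xu$ in at most one order.
Thus the middle sum on the right of~\eqref{eq:triangles} covers all unbalanced triangles.

For integer powers of two $h\ge h_0$ and $Y>0$, let
\[
 X_{h,Y}=\{x\in V: h\le h_x<2h,\ Y/2<8h_xy_x\le Y\}\subseteq W_{h,Y}.
\]
These sets partition $V$.
For $x\in X_{h,Y}$ put $S_x=N(x)\cap W_{h,Y}$, and note that $q(S_x)\le Y/8$.
The balanced triangles rooted at $x$ lie in $W_{h,Y}$, so they contribute at most $3Yq_xe_q(S_x)$.

If $e_q(S_x)\le Y^2h^{-5}$, then since $Y<32hy_x$ this contribution is $O(q_xy_x^3h^{-2})$, which is at most $q_xy_x^3/h_x$.
The first sum on the right of~\eqref{eq:triangles} covers these roots.

Let $X\subseteq X_{h,Y}$ consist of the remaining roots.
Each contributes at most $3Yq_x(Y/8)^2\le Y^3q_x$.
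After rescaling by $1/Y$, Lemma~\ref{lem:gain} gives
\[
 Y^3q(X)\le\frac1h\sum_{u:\ h^{-8}Y<y_u\le Y}q_uy_u\Gamma_u .
\]
When $h=2^j$, a vertex $u$ appears on the right for exactly $8j$ values of $Y$.
Since $\sum_{j\ge\log_2h_0}8j2^{-j}\le1$, the last sum in~\eqref{eq:triangles} covers all the remaining roots.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:gain}}

We need two preliminary estimates.
The first bounds the edges between two sets.
If there were too many, then moving the weight of one set onto a sparse set of its neighbors would violate~\eqref{eq:S3}.

\begin{lemma}\label{lem:edges}
Let $S,S'\subseteq\{v:y_v\le1\}$ satisfy $q(S)\le b$ and $q(S')\le b'$, where $b,b'\ge1$.
Then
\[
 e_q(S',S)\le202\,b'b^{1/4}.
\]
\end{lemma}

\begin{proof}
Put
\[
 D=100b^{1/4}+\frac{e_q(S)}{2b},
 \qquad
 B=\{v:y_v\le1,\ q(N(v)\cap S)>D\}.
\]
We claim that $q(B)\le1/b$.
Suppose not, and let $\nu=q\one_B/q(B)$.
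Each $v\in B$ has $h_v>D$ by~\eqref{eq:S1}.
As $\log b\le5b^{1/8}$, it follows from~\eqref{eq:S2} that
\[
 m(v)\nu_v\le b\exp(-10b^{1/8})\le\exp(-5b^{1/8}).
\]
By~\eqref{eq:scale}, $T_\nu(V)\le(5b^{1/8})^{-1000}\le(2b)^{-4}$.

We next find $B'\subseteq B$ with $\nu(B')\ge1/(2b)$ and $e_\nu(B')\le\nu(B')^2/b$.
If the vertices with $\nu(N(v))\ge1/(2b)$ have total $\nu$-weight at most $1/(2b)$, then $B'=B$ works.
Otherwise one of these vertices has $e_\nu(N(v))\le2bT_\nu(V)\le(2b)^{-3}$, and $B'=N(v)\cap B$ works.

Let $\lambda=b/q(B')\le2b^3$ and $\phi=\lambda\one_{B'}-\one_S$.
Then $\cE(\phi)\le\one_S+\lambda\log(1+\lambda)\one_{B'}$, and so
\[
 \langle y,\cE(\phi)\rangle\le b+b\log(1+2b^3).
\]
Also
\[
 \langle\phi,A\phi\rangle
 =\lambda^2e_q(B')-2\lambda e_q(B',S)+e_q(S)
 \le b-2bD+e_q(S)=b-200b^{5/4}.
\]
Now~\eqref{eq:S3} gives $200b^{1/4}\le5+4\log(1+2b^3)$, which is false for $b\ge1$.
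This proves the claim.

Separating the vertices of $S'$ that lie in $B$, we obtain $e_q(S',S)\le b'D+1$.
The case $S'=S$, $b'=b$ reads $e_q(S)\le100b^{5/4}+e_q(S)/2+1$, so $e_q(S)\le202b^{5/4}$.
Hence $D\le201b^{1/4}$, and the lemma follows.
\end{proof}

From now on fix $h\ge h_0$, and write
\[
 W=W_{h,1},\qquad J(u,v)=q(N(u)\cap N(v)\cap W).
\]
Applying~\eqref{eq:scale} with $\nu=q\one_S/b$ and $s=\sqrt h$, which is allowed by~\eqref{eq:S2}, shows that
\begin{equation}\label{eq:few}
 T_q(S)\le b^3h^{-500}\qquad\text{if }S\subseteq W,\ q(S)\le b\text{ and }b\ge1 .
\end{equation}
The second estimate concerns short walks from a set of bounded weight.
It requires no upper bound on the values $h_v$, and this is what keeps the maximum degree out of our theorems.

\begin{lemma}\label{lem:walks}
Let $S\subseteq W$ satisfy $q(S)\le1$, and let $f=\one_W\cdot A\one_S$.
Then
\[
 \langle f,Af\rangle=O(1)
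 \qquad\text{and}\qquad
 \sum_{\substack{(u,v)\in S\times S\\ uv\in E}}q_uq_vJ(u,v)=O(h^{-60}).
\]
\end{lemma}

\begin{proof}
We have $0\le f\le1$.
For $0<\theta\le1$, let $L_\theta=\{v:f(v)>\theta\}\subseteq W$ and $b_\theta=(202/\theta)^{4/3}$.
If $q(L_\theta)\ge1$, then Lemma~\ref{lem:edges} gives $\theta q(L_\theta)\le e_q(S,L_\theta)\le202\,q(L_\theta)^{1/4}$.
So $q(L_\theta)\le b_\theta$ in every case.
Apply Lemma~\ref{lem:edges} to $L_\theta$ and $L_{\theta'}$ in both orders and take the geometric mean, to get
\[
 e_q(L_\theta,L_{\theta'})\le202(b_\theta b_{\theta'})^{5/8}=O\bigl((\theta\theta')^{-5/6}\bigr).
\]
The integral of the left side over $(0,1]^2$ is $\langle f,Af\rangle$, which proves the first bound.

The second sum equals $\sum_{x\in W}q_xe_q(N(x)\cap S)$.
Take $\theta=h^{-90}$.
The vertices outside $L_\theta$ contribute at most
\[
 \sum_{x:\,f(x)\le\theta}q_xf(x)^2\le\int_0^\theta2\xi b_\xi\,\mathrm d\xi=O(\theta^{2/3})=O(h^{-60}).
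\]
By~\eqref{eq:few}, those in $L_\theta$ contribute at most $T_q(S\cup L_\theta)\le(2b_\theta)^3h^{-500}=O(h^{-140})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gain}]
Put $\tau=h^{-5}$, $\delta=h^{-51}$ and $W'=\{u\in W:y_u>h^{-8}\}$.
For a function $H$ on $V\times V$, abbreviate $\iint H=\sum_{u,v}q_uq_vH(u,v)$.

Fix $x\in X$.
After rescaling by $h^8$, Lemma~\ref{lem:edges} applies to $S_x\setminus W'$ with $b=b'=h^8$.
It gives
\[
 e_q(S_x\setminus W')\le202h^{-6}\le\tau/4 .
\]
By Lemma~\ref{lem:walks}, the adjacent ordered pairs in $S_x$ with $J(u,v)>\delta$ have total weight $O(h^{-9})\le\tau/4$.
Let $B_x$ be the indicator function of the pairs $(u,v)$ such that
\[
 u\in S_x\cap W',\qquad v\in S_x,\qquad uv\in E,\qquad J(u,v)\le\delta .
\]
The two preceding bounds and symmetry give $\iint B_x\ge\tau/4$.
If $B_x(u,v)=1$, then $x\in N(u)\cap N(v)\cap W$ and $J(u,v)\le\delta$.
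Hence, for every pair $(u,v)$,
\begin{equation}\label{eq:packing}
 \sum_{x\in X}q_xB_x(u,v)\le\delta .
\end{equation}

Define
\[
 K_x(u,u')=\one_{\{u'\notin N[u]\}}\sum_vq_vB_x(u,v)B_x(u',v),
 \qquad
 K=\frac1\delta\sum_{x\in X}q_xK_x .
\]
Each $K_x$ is supported on $(S_x\cap W')^2$ and satisfies $K_x\le\min\{1,J\}$.
By~\eqref{eq:packing} we also have $K\le J$.

Without the indicator in its definition, $K_x$ would satisfy $\iint K_x\ge\tau^2/16$, by Cauchy--Schwarz and $q(S_x)\le1$.
The terms with $uu'\in E$ account for at most $T_q(S_x)\le h^{-500}$ of this, and those with $u=u'$ for at most $\max_{u\in W}q_u\le e^{-\sqrt h}$.
So $\iint K_x\ge\tau^2/32$.
A second application of Cauchy--Schwarz gives $\iint K_xJ\ge\iint K_x^2\ge2^{-10}h^{-20}$, and therefore
\begin{equation}\label{eq:linear}
 \iint KJ\ge2^{-10}h^{-20}\,\frac{q(X)}\delta .
\end{equation}

To bound the quadratic cost, let $f_x=\one_W\cdot A\one_{S_x}$, and observe that $\sum_{u\in S_x}q_uJ(u,\cdot)=Af_x$.
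Bound the first copy of $K(u,\cdot)$ below by $\one_WJ(u,\cdot)$ from above, and expand the second using $K_x\le\one_{S_x\times S_x}$.
By Lemma~\ref{lem:walks},
\begin{equation}\label{eq:quadratic}
\begin{aligned}
 \sum_uq_u\langle K(u,\cdot),AK(u,\cdot)\rangle
 &\le\frac1\delta\sum_{x\in X}q_x\sum_{u\in S_x}q_u\langle J(u,\cdot),f_x\rangle\\
 &=\frac1\delta\sum_{x\in X}q_x\langle Af_x,f_x\rangle
 =O\Bigl(\frac{q(X)}\delta\Bigr).
\end{aligned}
\end{equation}

For $u\in W'$, use $\zeta=\sigma K(u,\cdot)$ with $\sigma=h^{-21}$ in the definition of $\Gamma_u$.
This function vanishes on $N[u]$.
Moreover, $A\one_{N(u)}\ge J(u,\cdot)$ and $y\zeta^2\le\sigma^2K(u,\cdot)J(u,\cdot)$.
Thus~\eqref{eq:linear} and~\eqref{eq:quadratic} give
\begin{align*}
 \sum_{u\in W'}q_u\Gamma_u
 &\ge(2\sigma-2\sigma^2)\iint KJ-O\Bigl(\sigma^2\frac{q(X)}\delta\Bigr)\\
 &\ge\bigl(2^{-10}h^{-41}-O(h^{-42})\bigr)\frac{q(X)}\delta
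 \ge h^9q(X).
\end{align*}
Since $y_u>h^{-8}$ on $W'$, the lemma follows.
\end{proof}

\section{Triangle scales}\label{sec:scales}

\subsection{Sparse neighborhoods and excluded blowups}

It remains to verify~\eqref{eq:scale} for the parameters in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:scale}
If $C''$ is a sufficiently large absolute constant, then
\[
 m(v)=\min\bigl\{C''(a(v)+1),\ t(v)^{C''t(v)}\bigr\}
\]
is a triangle scale for every graph.
\end{proposition}

For the second term we need a weighted, quantitative form of Nikiforov's theorem~\cite{Nik08} that many triangles force a large $K_{t,t,t}$.
We prove it in the next subsection.

\begin{lemma}\label{lem:blowup}
Let $t$ be a positive integer, $L\ge1$ and $X\subseteq V$.
Let $\nu\in\RRnn^V$ satisfy $\nu(V)\le1$ and $\nu_v\le\exp(-2002L(t+L))$ for all $v$.
If $\sum_{x\in X}\nu_xe_\nu(N(x))\ge e^{-L/2}$, then $G$ contains a copy of $K_{t,t,t}$ with one part inside $X$.
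\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:scale}]
Let $s$ and $\nu$ satisfy the hypotheses of~\eqref{eq:scale}, and put $N^-(x)=\{u\in N(x):\nu_u\le\nu_x\}$.
Assigning each triangle to a heaviest vertex gives
\begin{equation}\label{eq:heaviest}
 T_\nu(V)\le3\sum_{x\in V}\nu_xe_\nu(N^-(x)).
\end{equation}

First suppose that $m(x)=C''(a(x)+1)$.
We integrate over level sets, as in~\cite{Dav26}.
With $S_\xi=\{u\in N^-(x):\nu_u>\xi\}$,
\[
 e_\nu(N^-(x))\le\nu_x\int_0^\infty2|E(G[S_\xi])|\,\mathrm d\xi
 \le\nu_xa(x)\int_0^\infty|S_\xi|\,\mathrm d\xi\le\frac{e^{-s}}{C''}.
\]
These vertices contribute at most $3e^{-s}/C''\le s^{-1000}/2$ to~\eqref{eq:heaviest}.

For $t\ge2$, let $X_t$ consist of the other vertices with $t(x)=t$.
Let $\nu'$ be the restriction of $\nu$ to the vertices of weight at most $e^{-s}t^{-C''t}$.
These include $x$ and all of $N^-(x)$ for each $x\in X_t$.
Put $L=2\log(6t^2s^{1000})$, so that
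\[
 L(t+L)=O(t\log t+t\log s+\log^2s).
\]
For every $\eps>0$ we have $t\log s\le\eps s+t\log(t/\eps)$ and $\log^2s\le\eps s+O_\eps(1)$.
Choosing $\eps$ small and then $C''$ large gives $2002L(t+L)\le s+C''t\log t$ for all $s\ge1$ and $t\ge2$.
No vertex of $X_t$ lies in a $K_{t,t,t}$, so Lemma~\ref{lem:blowup} applied to $\nu'$ yields
\[
 \sum_{x\in X_t}\nu_xe_\nu(N^-(x))<e^{-L/2}=\frac{s^{-1000}}{6t^2}.
\]
Summing over $t\ge2$, these vertices also contribute at most $s^{-1000}/2$ to~\eqref{eq:heaviest}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:asymptotic} and~\ref{thm:main}]
Apply Theorem~\ref{thm:scale} with the triangle scale from Proposition~\ref{prop:scale}.
For large $C$ we have $C'm(v)\le M(v)$, which gives Theorem~\ref{thm:main}.
A $3$-colorable graph $F$ is a subgraph of $K_{t,t,t}$ for $t=\max\{2,|V(F)|\}$, so Theorem~\ref{thm:asymptotic} follows from~\eqref{eq:main}.
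\end{proof}

\subsection{Proof of Lemma~\ref{lem:blowup}}

We build the blowup one vertex at a time, a strategy also used by Fox, Wigderson and Zhou~\cite{FWZ26}; see~\cite{GHW24} for related quantitative work.
At each step we pass to the extremizers of a trilinear form.
The positivity of odd moments and the decoupling inequality used below are ideas of Kelley and Meka~\cite{KM23} and of Kelley, Lovett and Meka~\cite{KLM24}.

\begin{proof}[Proof of Lemma~\ref{lem:blowup}]
Discard the vertices of weight zero, and set $r=\lceil1000(t+L)\rceil$ and $p=r/(r-1)$.
Let
\[
 \Lambda(f_1,f_2,f_3)=\sum_{(x_1,x_2,x_3)}\ \prod_{i=1}^3\nu_{x_i}f_i(x_i),
\]
where the sum is over ordered triangles.
For $V_1,V_2,V_3\subseteq V$, let $\rho(V_1,V_2,V_3)$ be the maximum of $\Lambda$ over nonnegative $f_i$ supported on $V_i$ with $\|f_i\|_{L^p(\nu)}\le1$.
We claim that if $\rho=\rho(V_1,V_2,V_3)\ge e^{-L}$, then
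\begin{enumerate}[(a)]
\item some $x\in V_1$ satisfies $\rho(V_1,V_2\cap N(x),V_3\cap N(x))\ge(1-41L/r)\rho$, and
\item every $x\in V_1$ satisfies $\rho(V_1\setminus\{x\},V_2,V_3)\ge(1-L/r)\rho$.
\end{enumerate}
By symmetry, the same then holds in the other two coordinates.

Assume the claim and start from $(X,V,V)$, where indicator functions show that $\rho\ge e^{-L/2}$.
Choose a vertex by~(a), restrict the other two sets to its neighborhood, and remove it from its own set by~(b).
Do this $t$ times in each coordinate.
The accumulated factor is always at least $\exp(-2\cdot42\cdot3tL/r)\ge e^{-L/2}$, so the claim remains applicable.
The chosen vertices form the required $K_{t,t,t}$.

To prove the claim, take maximizers $f_1,f_2,f_3$.
They have $L^p(\nu)$-norm $1$, and hence $L^1(\nu)$-norm at most $1$.
Let $\pi$ be the distribution on ordered triangles with probabilities $\rho^{-1}\prod_i\nu_{x_i}f_i(x_i)$.
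By the equality case of H\"older's inequality, its marginals are $\pi_i(x)=\nu_xf_i(x)^p$.
Since also $\pi_1(x)\le\nu_xf_1(x)/\rho$ and $r(p-1)=p$, we have $f_1^p\le\rho^{-r}$.
As $\nu_x\le e^{-2Lr}$, it follows that $\pi_1(x)\le e^{-Lr}\le L/r$.
Setting $f_1(x)$ to zero multiplies $\Lambda$ by $1-\pi_1(x)$, which proves~(b).

For~(a), norms and unmarked expectations refer to the measures $\pi_i$ and their products.
For nonnegative functions $\xi_i$ we have $\|f_i\xi_i\|_{L^p(\nu)}=\|\xi_i\|_p$, and so
\begin{equation}\label{eq:hyper}
 \EE_\pi\prod_{i=1}^3\xi_i(x_i)=\frac{\Lambda(f_1\xi_1,f_2\xi_2,f_3\xi_3)}\rho\le\prod_{i=1}^3\|\xi_i\|_p .
\end{equation}
For $i\ne j$, let $D_{ij}$ be the density of the law of $(x_i,x_j)$ under $\pi$ with respect to $\pi_i\times\pi_j$.
Each of its rows and columns has mean $1$.
From $D_{ij}(x,u)\le\rho^{-1}(f_i(x)f_j(u))^{1-p}$ we get $\|D_{ij}\|_2\le\|D_{ij}\|_r\le\rho^{-1}\le e^L$.
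By H\"older's inequality, a nonnegative function $\xi$ of mean $1$ satisfies
\begin{equation}\label{eq:interpolation}
 \|\xi\|_{\ell/(\ell-1)}\le\|\xi\|_2^{2/\ell}\qquad(\ell\ge2).
\end{equation}
Taking $\ell=r$ gives
\begin{equation}\label{eq:rows}
 \EE_x\|D_{ij}(x,\cdot)\|_p^r\le e^{2L}.
\end{equation}

For $i,j\in\{2,3\}$, possibly equal, define
\[
 Q_{ij}(u,v)=\EE_{x\sim\pi_1}\bigl[(D_{1i}(x,u)-1)(D_{1j}(x,v)-1)\bigr]
 =\EE_{x\sim\pi_1}\bigl[D_{1i}(x,u)D_{1j}(x,v)\bigr]-1 .
\]
For a positive integer $n$ we have $\EE Q_{ij}^n=\EE H_iH_j$, where
\[
 H_i(x^1,\dots,x^n)=\EE_{u\sim\pi_i}\prod_{k=1}^n\bigl(D_{1i}(x^k,u)-1\bigr).
\]
Consequently
\begin{equation}\label{eq:moments}
 \EE Q_{ii}^n\ge0
 \qquad\text{and}\qquad
 (\EE Q_{23}^n)^2\le\EE Q_{22}^n\cdot\EE Q_{33}^n .
\end{equation}
Apply~\eqref{eq:hyper} with $\xi_1=D_{1i}(\cdot,u)$, with $\xi_i$ arbitrary, and with the third function equal to $1$.
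By duality, $\|1+Q_{ii}(u,\cdot)\|_r\le\|D_{1i}(\cdot,u)\|_p$.
Then~\eqref{eq:rows} gives $\EE(1+Q_{ii})^r\le e^{2L}$.

Let $\ell=2\lceil L\rceil$ and $n=\ell+1\le5L$.
As $n$ is odd,~\eqref{eq:moments} implies that $\EE|Q_{ii}|^n\le2\,\EE\max\{Q_{ii},0\}^n$.
For $z\ge0$ we have $(1+z)^r\ge\binom rnz^n\ge(rz/n)^n$.
Since $1+Q_{ii}\ge0$, it follows that
\[
 \EE|Q_{ii}|^n\le2e^{2L}(n/r)^n\le(en/r)^n .
\]
Thus $\|Q_{ii}\|_\ell\le5eL/r$, and~\eqref{eq:moments} with the even exponent $\ell$ gives $\|Q_{23}\|_\ell\le5eL/r$.
By H\"older's inequality and~\eqref{eq:interpolation},
\[
 |\EE D_{23}Q_{23}|\le e^{2L/\ell}\cdot5eL/r\le37L/r .
\]

Finally, draw $x\sim\pi_1$ and put $\xi_i^x=D_{1i}(x,\cdot)$ for $i=2,3$.
These functions are supported on $N(x)$.
The last display and~\eqref{eq:rows} give
\[
 \EE_x\EE_\pi\bigl[\xi_2^x(x_2)\xi_3^x(x_3)\bigr]=1+\EE D_{23}Q_{23}\ge1-\frac{37L}r,
 \qquad
 \EE_x\|\xi_2^x\|_p\|\xi_3^x\|_p\le e^{4L/r}.
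\]
By the identity in~\eqref{eq:hyper}, some $x\in V_1$ therefore satisfies
\[
 \frac{\Lambda(f_1,f_2\xi_2^x,f_3\xi_3^x)}{\|\xi_2^x\|_p\|\xi_3^x\|_p}
 \ge\Bigl(1-\frac{37L}r\Bigr)e^{-4L/r}\rho\ge\Bigl(1-\frac{41L}r\Bigr)\rho .
\]
This proves~(a).
\end{proof}

\section{Tool disclosure}

The arguments and the text were produced by an AI system.
The proofs do not rely on computer calculation and have not been formally verified.

\appendix
\section{Deferred calculations}\label{app:details}

\begin{proof}[Proof of Lemma~\ref{lem:U}]
For $p\ge0$, put
\[
 R(p)=\kappa\exp\Bigl(-2\int_0^pk(s)\,\mathrm ds\Bigr),
 \qquad Z(p)=k(p)R(p).
\]
By~\eqref{eq:k} we have $0\le k(s)-s\le\min\{1,s^{-2}\}$, so
\begin{equation}\label{eq:R}
 \kappa e^{-p^2-4}\le R(p)\le\kappa e^{-p^2}.
\end{equation}
Since $0\le k'\le1\le k$,
\begin{equation}\label{eq:Z}
 -(\log Z)'=2k-k'/k\ge k .
\end{equation}
Thus $Z$ is a decreasing bijection from $[0,\infty)$ to $(0,\kappa]$.
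Define $U(Z(p))=2pZ(p)+R(p)$, and extend by $U(0)=0$ and by $U(z)=\kappa$ for $z\ge\kappa$.
As $R'=-2Z$, differentiation gives $U'(Z(p))=2p$.
The qualitative assertions and~\eqref{eq:U-delete} follow from this and~\eqref{eq:R}.

For~\eqref{eq:U-change}, let $z=Z(p)$, $\xi>-1$ and $p'=U'((1+\xi)z)/2$.
Then $Z(p')=\min\{(1+\xi)z,\kappa\}$.
Using~\eqref{eq:Z}, and then the facts that $k(s)$ increases and $k(s)/s$ decreases, we get
\[
 |\log(1+\xi)|\ge\Bigl|\int_p^{p'}k(s)\,\mathrm ds\Bigr|\ge\frac{k(p)}2\,|p-p'| .
\]
So $U'(z)-U'((1+\xi)z)$ lies between $0$ and $4\log(1+\xi)/k(p)$.
Multiply by $z$ and integrate from $0$ to $\phi$ to obtain~\eqref{eq:U-change}.

For $d=0$, inequality~\eqref{eq:U-demand} holds because $U(\kappa)=\kappa$.
For $d>0$, choose $p$ with $p=dZ(p)$, and put $z=Z(p)$.
Then $d\,(U(z)-dz^2)=dR(p)+p^2$, and~\eqref{eq:R} gives
\[
 \exp\bigl(dR(p)+p^2\bigr)\ge(1+dR(p))e^{p^2}\ge1+d\kappa e^{-4}.
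\]
Taking logarithms proves~\eqref{eq:U-demand}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\gamma=e^{-8}/3$, and take the binomial random graph on $n=\lfloor e^{\gamma t}\rfloor$ vertices with edge probability $1-e^{-8}$.
The expected number of copies of $K_{t,t}$ is at most $n^{2t}e^{-3\gamma t^2}\le e^{-\gamma t^2}$.
For $j=\lceil\frac12\log n\rceil$, the expected number of independent $j$-sets is at most $(ne^{-4(j-1)})^j\le(e^4/n)^j$.
Both tend to zero as $t\to\infty$.
By Chernoff's inequality, the minimum degree is at least $n/2$ with probability tending to one.
So the required graph exists.

Suppose that this graph has a distribution with $\mu(v)\ge(\log d(v)-\beta)/d(v)$ for all $v$, where $\beta\le\log(n/2)$.
Summing over the vertices gives $\frac12\log n\ge\log(n/2)-\beta$.
Hence $\beta\ge\frac12\log n-\log2$, which proves the remaining assertions.
\end{proof}

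\end{document}
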